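\documentclass[a4paper, reqno, 12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\def\a{\alpha}
\def\i{^{-1}}
\def\<{\langle}
\def\>{\rangle}
\def\kk{\mathbf k}
\newcommand{\CB}{\mathcal B}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\tB}{\tilde B^+}
\newcommand{\tP}{\tilde P^+}
\newcommand{\oPi}{\mathring{\Pi}}
\newcommand{\JX}{{}^J\!\mathring{X}}
\newcommand{\JR}{{}^J\!\mathring{R}}
\newcommand{\IX}{{}^I\!\mathring{X}}
\newcommand{\IR}{{}^I\!\mathring{R}}
\newcommand{\leI}{\mathrel{{}^I\!\!\le}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A Birkhoff-Bruhat atlas from a cone]{A Birkhoff-Bruhat atlas from the cone over a partial flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

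\begin{abstract}
Bao and He proved that a partial flag variety $\CP_K$ of a Kac-Moody group, stratified by projected Richardson varieties, always has a Birkhoff-Bruhat atlas. We give a short proof by a different route. When one vertex is added to the Dynkin diagram, the conjugates of the new root subgroup sweep out a cone over $\CP_K$. A rank one computation shows that the cone over each stratum is a $J$-Richardson variety. The Kazhdan-Lusztig product decomposition then turns this single global model into an atlas. The cone also realizes the poset of strata, together with an adjoined minimum, as a convex subset of a twisted Bruhat order.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Partial flag varieties and Bruhat atlases}
Let $G$ be a Kac-Moody group with simple roots indexed by $I$, and let $K \subset I$. The partial flag variety $\CP_K=G/P^+_K$ is stratified by the open projected Richardson varieties $\oPi_{v,w}$, where $(v,w)$ runs over a poset $Q_K$; see \cite{KLS}. A useful way to study these strata is to identify them locally with Richardson varieties of a larger group. Snider \cite{Sn} did this for Grassmannians, and Knutson, Woo and Yong \cite{KWY} for full flag varieties. He, Knutson and Lu \cite{HKL} called such a system of charts a Bruhat atlas and found one for every $\CP_K$ of finite type. Models in affine flag varieties are due to Galashin, Karp and Lam \cite{GKL} and to Huang \cite{Hu}.

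\subsection{The Birkhoff-Bruhat atlas of \cite{BH21}}
To go beyond finite type, Bao and He replaced Richardson varieties by the $J$-Richardson varieties attached to the decompositions of Billig and Dyer \cite{BD}. We recall their notion of Birkhoff-Bruhat atlas in \S\ref{sec:def}. Their main theorem reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{BH21}}]\label{thm:main}
Let $G$ be a symmetrizable Kac-Moody group over an algebraically closed field. Then $\CP_K$ has a Birkhoff-Bruhat atlas for every $K \subset I$.
\end{theorem}

In \cite{BH21} the atlas group comes from two copies of the Dynkin diagram glued along $K$, and each chart is given by an explicit formula. Most of the work goes into finding the image of a chart. For this, Bao and He refine the coordinates on the $J$-Schubert cells and compute how these cells meet a product of two parabolic subgroups \cite[\S 2.4, \S 2.5]{BH21}. The purpose of this paper is to prove Theorem~\ref{thm:main} without that analysis.

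\subsection{The cone over $\CP_K$}
Our atlas group $\tilde G$ has a single new vertex $0$, joined to the vertices outside $K$, and we take $J=I$. In the flag variety of $\tilde G$ consider
\[
C=\{g\, y_0(t)\, g\i \tB \mid g \in G,\ t \in \kk^\times\},
\]
where $y_0$ parametrizes the root subgroup of $-\a_0$. The observation behind our proof is that the strata, once lifted to $C$, are $J$-Richardson varieties globally.

\begin{theorem}\label{thm:cone}
The map $q\colon C \to \CP_K$, $g y_0(t) g\i \tB \mapsto g P^+_K$, is a Zariski locally trivial $\kk^\times$-bundle. For every $(v,w) \in Q_K$, the preimage of $\oPi_{v,w}$ is the open $I$-Richardson variety $\IR_{e,\, v s_0 w\i}$.
\end{theorem}

The determination of the image, which was the hard step, now comes down to one fact: the Schubert cell of $s_0$ consists of the points $y_0(t)\tB$, $t \ne 0$, and one more point. Theorem~\ref{thm:main} follows because the Kazhdan-Lusztig decomposition at $r s_0 r\i$, for $r \in W^K$, splits off exactly the fibre $\kk^\times$ of $q$. No formula for the charts has to be guessed or checked. The proof uses only the standard facts listed in \S\ref{sec:facts}.

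The apex of the cone plays the role of a minimum adjoined to $Q_K$. So the thinness and shellability of the augmented poset \cite{Wi, BH21} follow without a separate argument for the intervals that contain this minimum.

\subsection{Related work}
The construction closest to ours is the thickening of Bao and He \cite[\S 3]{BH22}. They add vertices joined to all of $I$, and obtain ordinary Richardson varieties as torus bundles over the strata of $G \times^{B^+} \cdots \times^{B^+} G/B^+$. Adding a vertex and passing to a torus bundle are thus not new. What we contribute is the use of conjugation, which cuts out $\CP_K$ and matches its strata with the twisted cells.

In finite type, $C$ is a cone of rational curves through a point of a homogeneous space, as studied by Landsberg and Manivel \cite{LM}. Labels similar to $v s_0 w\i$ occur in the work of Chen and Dyer \cite{CD}, of He and Lam \cite{HL}, and in the atlas of He and Xie \cite{HX} for the wonderful compactification. Lemma~\ref{lem:KL} is known. It goes back to \cite[Lemma A.4]{KL} and \cite[Lemma 2.2]{KWY}, and the twisted version is in \cite[\S 3.3]{BH24}. We prove it here so that nothing depends on the results of \cite{BH21}.

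\subsection{Organization}
Section~\ref{sec:pre} fixes notation and proves the product decomposition. Theorems~\ref{thm:cone} and~\ref{thm:main} are proved in Section~\ref{sec:BB}. The last two sections are not needed for these proofs: Section~\ref{sec:comb} treats the poset $Q_K$, and Section~\ref{sec:ex} gives examples.

\section{Preliminary}\label{sec:pre}

\subsection{Minimal Kac-Moody groups}
Let $\kk$ be algebraically closed, and let $G$ be a minimal Kac-Moody group over $\kk$ whose generalized Cartan matrix $a_{ij}=\<\a_i^\vee,\a_j\>$, $i,j \in I$, is symmetrizable. We write $T$ for the torus, $W$ for the Weyl group, $\dot w \in G$ for a representative of $w \in W$, and $U_\a$ for the root subgroup of a real root $\a$. The $U_\a$ with $\pm\a>0$ generate $U^\pm$, and $B^\pm=TU^\pm$. We fix a pinning $x_i\colon \kk \to U_{\a_i}$, $y_i\colon \kk \to U_{-\a_i}$.

For $J \subset I$, let $P^\pm_J \supset B^\pm$ be the parabolic subgroups, $L_J$ their common Levi subgroup, and $U^\pm_J=U^\pm \cap L_J$. The group $L_J$ is again a Kac-Moody group, with Weyl group $W_J$. The minimal representatives of $W/W_J$ and of $W_J \backslash W$ form the sets $W^J$ and ${}^J W$. We regard $\CB=G/B^+$ and $\CP_J=G/P^+_J$ as ind-varieties, and give locally closed subsets the reduced structure.

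\subsection{Standard facts}\label{sec:facts}
We use the following structure theory; see \cite{Ti}, \cite[Theorem 5.2.3 and Chapter 7]{Kum} and \cite[Chapter 7 and Appendix B]{Mar}.

\begin{itemize}
\item[(a)] For either sign, $G=\bigsqcup_{w \in W^J} U^\pm \dot w P^+_J$. If $\ell(vw)=\ell(v)+\ell(w)$, then $B^+\dot v B^+ \dot w B^+=B^+ \dot v \dot w B^+$. The cell $B^+\dot s_i B^+/B^+$ consists of $\dot s_i B^+$ and the points $y_i(t)B^+=x_i(t\i)\dot s_i B^+$, $t \in \kk^\times$.

\item[(b)] Let $N^\pm_J$ be the normal closure in $U^\pm$ of its root subgroups outside $L_J$. Then $P^\pm_J=L_J \ltimes N^\pm_J$, and $U^\pm=U^\pm_J \ltimes N^\pm_J$ as ind-groups. The map $n \mapsto nP^+_J$ is an isomorphism from $N^-_J$ onto the open subset $U^-P^+_J/P^+_J$ of $\CP_J$. The translates of this subset by $\dot w$, $w \in W^J$, cover $\CP_J$.

\item[(c)] Let $v,w \in W$. Each of the groups $\dot v U^\pm \dot v\i$ is the product, in either order, of its intersections with $\dot w U^+\dot w\i$ and $\dot w U^-\dot w\i$, and the multiplication map is an isomorphism of ind-varieties. The group $U^\pm \cap \dot w U^\mp \dot w\i$ is generated by the $U_{\pm\a}$ with $\a>0>w\i\a$.

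\item[(d)] Let $\a,\beta$ be real roots. Suppose that some element of $W$ makes both positive, that some element makes both negative, and that no $m\a+n\beta$ with $m,n \ge 1$ is a root. Then $U_\a$ and $U_\beta$ commute.
\end{itemize}

\subsection{The $J$-Richardson varieties}
For $J \subset I$ put ${}^J\!B^\pm=T\,U^\mp_J N^\pm_J$. The orbits
\[
\JX^w={}^J\!B^+\dot w B^+/B^+, \qquad \JX_v={}^J\!B^-\dot v B^+/B^+
\]
are the {\it $J$-Schubert cells} and their opposites, and $\JR_{v,w}=\JX_v \cap \JX^w$ is an {\it open $J$-Richardson variety}. Let $\Omega_z=\dot z U^-B^+/B^+$, a $T$-stable open subset of $\CB$.

\begin{lemma}\label{lem:KL}
Let $z \in W$. The cells $\JX^z$ and $\JX_z$ are closed subsets of $\Omega_z$. There is a $T$-equivariant isomorphism
\[
(\rho_+,\rho_-)\colon \Omega_z \longrightarrow \JX^z \times \JX_z
\]
such that $\rho_\pm$ is the identity on its target and $\rho_\pm(p) \in {}^J\!B^\mp p$ for all $p \in \Omega_z$.
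\end{lemma}

\begin{proof}
Put $H=\dot z U^-\dot z\i$ and $o=\dot z B^+$, so that $h \mapsto ho$ identifies $H$ with $\Omega_z$. Write $z=xy$ with $x \in W_J$ and $y \in {}^JW$. As $y\i$ preserves the sign of each root of $L_J$, we have $U^\pm_J \subset \dot y U^\pm \dot y\i$ and $U^\pm \cap \dot y U^\mp\dot y\i \subset N^\pm_J$. So (b) and (c) give
\begin{align*}
\dot y U^-\dot y\i &\cong (N^+_J \cap \dot y U^-\dot y\i) \times U^-_J \times (N^-_J \cap \dot y U^-\dot y\i),\\
N^\pm_J&=(N^\pm_J \cap \dot y U^-\dot y\i)\,(N^\pm_J \cap \dot y U^+\dot y\i).
\end{align*}
(For the second line, factor an element of $N_J^\pm$ in $U^\pm$. One factor lies in $N^\pm_J$, hence so does the other.) Now conjugate by $\dot x$, and apply (c) to $x$ in $L_J$. With $A_\pm=N^\pm_J \cap H$ and $D_\pm=U^\pm_J \cap \dot x U^-_J\dot x\i$, we get
\[
H \cong A_+ \times D_- \times D_+ \times A_-, \qquad N^\pm_J o=A_\pm o, \qquad U^\pm_J o=D_\pm o.
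\]
Since $D_\pm \subset H \cap L_J$, the sets $H_\pm=A_\pm D_\mp=D_\mp A_\pm$ are subgroups of ${}^J\!B^\pm$, normalized by $T$. We have $H \cong H_+ \times H_-$ and, taking inverses, $H \cong H_- \times H_+$. Moreover ${}^J\!B^\pm o=N^\pm_J D_\mp o=D_\mp N^\pm_J o=H_\pm o$. This proves the first claim.

For $h \in H$ write $h=a_-h_+=a_+h_-$ with $a_\pm,h_\pm \in H_\pm$, and set $\rho_\pm(ho)=h_\pm o$. The inverse morphism sends $(h_+o,h_-o)$ to $a_-h_+o$, where $a_\pm$ are determined by $h_-h_+\i=a_+\i a_-$. The other properties are immediate.
\end{proof}

By (a), $\Omega_z$ contains $\dot w B^+$ only for $w=z$. Hence the cells $\JX^w$, $w \in W$, are pairwise disjoint.

\section{A Birkhoff-Bruhat atlas}\label{sec:BB}

\subsection{Definitions}\label{sec:def}
Fix $K \subset I$, and write $P=P^+_K$ and $V=N^-_K$. Let $Q_K$ be the set of pairs $(v,w) \in W \times W^K$ with $v \le w$. The strata of $\CP_K$ are
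\[
\oPi_{v,w}=\{gP \mid g \in B^-\dot v B^+ \cap B^+\dot w B^+\}, \qquad (v,w) \in Q_K.
\]
The minimal ones are the points $\oPi_{r,r}=\{\dot r P\}$, $r \in W^K$. By (b), their open neighbourhoods $\CO_r=\dot r V P/P \cong V$ cover $\CP_K$.

Following \cite[\S 3.1]{BH21}, a {\it Birkhoff-Bruhat atlas} on $\CP_K$ consists of
\begin{enumerate}
\item a cover by open neighbourhoods of the minimal strata;
\item a Kac-Moody group $\tilde G$ with a set $J$ of simple roots;
\item an embedding of each neighbourhood into the flag variety $\tilde\CB$ of $\tilde G$ that carries its intersection with each stratum onto an open $J$-Richardson variety.
\end{enumerate}

\subsection{The Kac-Moody group $\tilde G$}
Choose positive integers $d_i$ with $d_i a_{ij}=d_j a_{ji}$. Extend the Cartan matrix to $\tilde I=I \sqcup \{0\}$ by $a_{00}=2$ and
\[
a_{i0}=a_{0i}=0 \quad (i \in K), \qquad a_{i0}=-1,\quad a_{0i}=-d_i \quad (i \in I-K).
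\]
The extension is symmetrizable, with $d_0=1$. Let $\tilde G$ be a minimal Kac-Moody group for it, of simply connected type, whose simple roots are part of a basis of the character lattice. The stratified space $\CP_K$ depends only on the Cartan matrix and on $K$. So we may take $G$ to be the Levi subgroup $\tilde L_I$ of $\tilde G$. Then $G$ and $\tilde G$ share the torus $T$.

Write $s=s_0$, and let $\tilde P^\pm=G \ltimes N^\pm$ be the parabolic subgroups of $\tilde G$ of type $I$. From now on $J=I$, so that ${}^I\!\tilde B^\pm=B^\mp N^\pm$, and $\IX$, $\IR$ denote subsets of $\tilde\CB$. Put $\nu(v,w)=v s w\i \in \tilde W$.

\begin{lemma}\label{lem:roots}
Let $w \in W^K$.
\begin{enumerate}
\item The root $w\a_0$ is positive, and it equals $\a_0$ only if $w=e$.
\item We have $sw\i \in {}^I\tilde W$ and $\ell(sw\i)=1+\ell(w)$. Hence $\nu$ is injective on $Q_K$.
\item We have $\dot s\i U^-\dot s \subset \tilde U^-$ and $\dot s\i V\dot s \subset N^-$.
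\item The group $P$ normalizes $U_{-\a_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $W$ does not change the coefficient of $\a_0$ in a root.

(1) This gives $w\a_0>0$. If $w \ne e$, then $w\a_i<0$ for some $i \in I-K$. Then $\<w\a_i^\vee,\a_0\> \ge 0$, whereas $\<w\a_i^\vee,w\a_0\>=-1$.

(2) The root $ws\a_i$ is $w\a_i$ for $i \in K$ and $w(\a_i+d_i\a_0)$ for $i \in I-K$. It is positive in both cases. The length formula follows from $w\a_0>0$.

(3) If $\gamma$ is a negative root of $G$, then $s\gamma=\gamma-m\a_0$ with $m \ge 0$, and $m>0$ unless $\gamma$ is a root of $L_K$. Now use the description of $V$ and $N^-$ in (b).

(4) The torus and the $\dot s_k$, $k \in K$, normalize $U_{-\a_0}$. Let $\gamma$ be a positive real root of $G$. Then $s$ makes both $\gamma$ and $-\a_0$ positive, $s_\gamma$ makes both negative, and $m\gamma-n\a_0$ has coefficients of both signs for $m,n \ge 1$. So $U_\gamma$ commutes with $U_{-\a_0}$ by (d).
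\end{proof}

\subsection{The cone}
For $g \in G$ and $t \in \kk^\times$ put
\[
\phi(g,t)=g\,y_0(t)\,g\i\tB \in \tilde\CB,
\]
and let $C$ be the set of these points. By Lemma~\ref{lem:roots}(4), the set $\phi(g,\kk^\times)$ depends only on $gP$.

Let $Z=\tP\dot s\tP/\tB$. It is stable under ${}^I\!\tB \subset \tP$ and contains every $\IX^{\nu(v,w)}$. It is locally closed, because $W$ and $W \cup WsW$ are lower sets for the Bruhat order. The following proposition is the heart of the proof.

\begin{prop}\label{prop:strata}
We have $C=\IX_e \cap Z$. For $(v,w) \in Q_K$, the point $\phi(g,t)$ lies in $\IX^{\nu(v,w)}$ if and only if $gP \in \oPi_{v,w}$.
\end{prop}

\begin{proof}
We have $\IX_e=N^-\tB/\tB$. Since $y_0(t) \in N^- \cap \tB\dot s\tB$ and $G$ normalizes $N^-$, we get $C \subset \IX_e \cap Z$. Conversely, let $n \in N^-$ lie in $\tP\dot s\tP=G\,\tB\dot s\tP$. By (a), there is $g \in G$ such that $g\i n g\,\tP$ equals either $\dot s\tP$ or $y_0(t)\tP$ with $t \ne 0$. As $g\i n g \in N^-$, the Birkhoff decomposition rules out the first case. In the second case $g\i n g=y_0(t)$ by (b). So $n\tB \in C$.

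Now let $gP \in \oPi_{v,w}$. Changing $g$ within $gP$, and $t$ accordingly, we may assume that $g \in B^-\dot vB^+ \cap B^+\dot wB^+$. Then
\begin{align*}
g\,y_0(t)\,g\i \in B^-\dot v\cdot\tB\dot s\tB\cdot\dot w\i\tB
&=B^-\dot v\,\tB\dot s\dot w\i\tB\\
&=B^-\dot v\,N^+\dot s\dot w\i\tB={}^I\!\tB\,\dot v\dot s\dot w\i\tB.
\end{align*}
The first two equalities use Lemma~\ref{lem:roots}(2): the lengths add, and the factor $B^+$ of $\tB=N^+B^+$ fixes the point $\dot s\dot w\i\tB$. Thus $\phi(g,t) \in \IX^{\nu(v,w)}$. The converse follows, since the strata cover $\CP_K$ and different pairs $(v,w)$ give disjoint cells.
\end{proof}

For $r \in W^K$, let $C_r$ be the open subset $C \cap (\dot r\dot sN^-\tP/\tB)$ of $C$.

\begin{lemma}\label{lem:triv}
The point $\phi(g,t)$ lies in $C_r$ if and only if $gP \in \CO_r$. The map
\[
\phi_r\colon \CO_r \times \kk^\times \longrightarrow C_r, \qquad (\dot r uP,t) \longmapsto \phi(\dot r u,t) \quad (u \in V),
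\]
is an isomorphism.
\end{lemma}

\begin{proof}
The image of $\phi(g,t)$ in $\tilde G/\tP$ is $g y_0(t)\tP$. Changing $g$ within $gP$, we may assume by (a) that $g=\dot r u\dot w$ with $u \in U^-$ and $w \in W^K$, and that $u \in V$ if $w=e$. Here $gP \in \CO_r$ exactly when $w=e$.

If $w \ne e$, then $u\,\dot w y_0(t)\dot w\i \in \dot s\tilde U^-\dot s\i$ by Lemma~\ref{lem:roots}(1) and (3). So $g y_0(t)$ lies in $\dot r\dot s\,\tilde U^-\dot s\i\tP$, which is disjoint from $\dot r\dot sN^-\tP$ by (a).

If $w=e$, then $g y_0(t)\tP=\dot r\cdot u\,x_0(t\i)\cdot\dot s\tP$, and $u\,x_0(t\i) \in \dot sN^-\dot s\i$ by Lemma~\ref{lem:roots}(3). So $\phi(g,t) \in C_r$, and the morphism $\phi_r$ is onto. By (b), the element $u\,x_0(t\i)$ is recovered from the point of $C_r$ by a morphism. By (c), so are its factors $u \in \tilde U^-$ and $x_0(t\i) \in \tilde U^+$. This gives the inverse of $\phi_r$.
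\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
By Lemma~\ref{lem:triv}, $q$ is well defined and $\phi_r$ trivializes it over $\CO_r$. By Proposition~\ref{prop:strata}, $q\i(\oPi_{v,w})=\IX_e \cap Z \cap \IX^{\nu(v,w)}=\IR_{e,\nu(v,w)}$.
\end{proof}

\subsection{The charts}
Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:atlas}
Let $r \in W^K$, and let $\rho_\pm$ be the maps of Lemma~\ref{lem:KL} for the group $\tilde G$, the set $J=I$ and the element $z=\nu(r,r)$. Then
\[
c_r\colon \CO_r \longrightarrow \tilde\CB, \qquad p \longmapsto \rho_-(\phi_r(p,1)),
\]
is an isomorphism onto the locally closed subset $\IX_z \cap Z$, and
\[
c_r(\CO_r \cap \oPi_{v,w})=\IR_{\nu(r,r),\,\nu(v,w)} \qquad \text{for all } (v,w) \in Q_K.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:cone}, $\IR_{e,z}$ is the fibre $q\i(\dot rP)$, whose points are $f_t=\phi(\dot r,t)$ for $t \in \kk^\times$. Choose a cocharacter $\mu$ of $T$ with $\<\mu,r\a_0\>=0$ and $\<\mu,r\a_i\>=-1$ for $i \in I$. Then $\mu(a)\phi_r(p,t)=\phi_r(\mu(a)p,t)$, and $\mu$ contracts $\CO_r$ to $\dot rP$. So $\mu$ fixes $\IR_{e,z}$ pointwise, and
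\begin{equation}\label{eq:lim}
\lim_{a \to 0}\mu(a)\,\phi_r(p,t)=f_t \in \IX^z \subset \Omega_z.
\end{equation}
As $\Omega_z$ is open and $T$-stable, it contains $C_r$. On the other hand, $\dot z\tilde U^- \subset \dot r\dot sN^-\tP$ because $\dot r$ normalizes $N^-$. Hence $C_r=\Omega_z \cap C=\Omega_z \cap \IX_e \cap Z$.

Now $\IX_e$ is stable under ${}^I\!\tilde B^-$ and $Z$ is stable under ${}^I\!\tB$. Therefore the isomorphism of Lemma~\ref{lem:KL} restricts to an isomorphism
\[
(\rho_+,\rho_-)\colon C_r \longrightarrow \IR_{e,z} \times (\IX_z \cap Z).
\]
On $C_r$ the map $\rho_+$ is equivariant and takes $\mu$-fixed values, so it is constant on $\mu$-orbits. By \eqref{eq:lim}, $\rho_+(\phi_r(p,t))=\rho_+(f_t)=f_t$. Thus the fibre over $f_1$ is $\phi_r(\CO_r \times \{1\})$, and $\rho_-$ maps it isomorphically onto $\IX_z \cap Z$. This proves the first claim.

Finally, $\rho_-$ keeps every point in its ${}^I\!\tB$-orbit. By Proposition~\ref{prop:strata}, we have $c_r(p) \in \IX^{\nu(v,w)}$ if and only if $p \in \oPi_{v,w}$. Since $\IX^{\nu(v,w)} \subset Z$, the second claim follows.
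\end{proof}

\section{Combinatorial atlas}\label{sec:comb}

Order $Q_K$ by inclusion of the closures of the strata, and let $\hat Q_K=Q_K \sqcup \{\hat 0\}$, where $\hat 0$ is a new minimum. We quote two results. By \cite[Theorem 4]{BD}, the closure of $\IX^y$ is the union of the $\IX^{y'}$ with $y' \leI y$, where $\leI$ is a twisted Bruhat order on $\tilde W$. By \cite[Propositions 1.7, 2.5 and 3.9]{Dy}, the intervals of this order are graded, thin and EL-shellable.

\begin{prop}
Set $\nu(\hat 0)=e$. Then $\nu$ is an isomorphism from $\hat Q_K$ onto the convex subset $\{y \in W \cup WsW \mid e \leI y\}$ of $(\tilde W,\leI)$. In particular, $\hat Q_K$ is thin and EL-shellable.
\end{prop}

\begin{proof}
Lemma~\ref{lem:KL} for $z=e$ gives a retraction of the open set $\Omega_e$ onto $\IX_e$ that preserves the $I$-Schubert cells. Hence
\begin{equation}\label{eq:cl}
\text{the closure of $\IR_{e,y}$ in $\IX_e$ is } \bigsqcup_{y' \leI y}\IR_{e,y'}.
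\end{equation}
In particular, $\IR_{e,y} \ne \emptyset$ if $e \leI y$.

The cells indexed by $W \cup WsW$ make up the closed set $(\tP/\tB) \cup Z$. So $W \cup WsW$ is a lower set for $\leI$, which gives the convexity. This closed set meets $\IX_e$ in $\{\tB\} \cup C$. By Theorem~\ref{thm:cone}, every $y \in W \cup WsW$ with $e \leI y$ therefore lies in $\nu(\hat Q_K)$. Conversely $e \leI \nu(v,w)$, because $\phi(g,t)$ tends to $\tB$ as $t \to 0$. Finally $q$ is locally trivial, so the $\oPi_{v,w}$ and their preimages have the same closure relations. By \eqref{eq:cl}, $\nu$ is an isomorphism of posets onto its image.
\end{proof}

The last assertion is due to Williams \cite{Wi} in finite type and to Bao and He \cite[Theorem 4.1]{BH21} in general. The latter also treat arbitrary Coxeter groups, which a geometric argument does not reach.

\section{Some examples}\label{sec:ex}

\subsection{The projective line}
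Let $I=\{1\}$ and $K=\emptyset$. Then $\tilde\CB$ is the variety of flags in a space with basis $e_0,e_1,e_2$. The cone $C$ consists of the flags
\[
\<e_0+ae_1+be_2\> \subset \<e_1,\,e_0+be_2\>, \qquad (a,b) \ne (0,0),
\]
and $q$ sends this flag to $[a:b]$. The loci $b=0$, $a=0$ and $ab \ne 0$ are the varieties $\IR_{e,y}$ for $y=s_0$, $s_1s_0s_1$ and $s_0s_1$. The chart $c_e$ sends $[1:b]$ to the flag $\<e_1\> \subset \<e_1,\,e_0+be_2\>$.

\subsection{Atlas groups}
The diagram of $\tilde G$ has $|I|+1$ vertices, against $2|I|-|K|$ in \cite[\S 3.3]{BH21}. The two atlases are different in general, as the following types show.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$\CP_K$ & $\tilde G$ & atlas group of \cite[\S 3.3]{BH21}\\
\hline
$\mathbb P^2$ & $A_3$ & $A_3$\\
$\mathbb P^3$ & $A_4$ & $D_4$\\
$\mathrm{Gr}(2,4)$ & $D_4$ & $A_3^{(1)}$\\
$SL_3/B^+$ & $A_2^{(1)}$ & $A_2 \times A_2$\\
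\hline
\end{tabular}
\end{center}

\end{document}
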